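\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\e}{\mathrm e}
\renewcommand{\i}{\mathrm i}
\renewcommand{\d}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\sys}{\mathrm S}
\newcommand{\res}{\mathrm F}
\newcommand{\HH}{\mathscr H}
\newcommand{\KK}{\mathscr K}
\newcommand{\BK}{\mathscr B(\mathscr K)}
\newcommand{\hh}{\mathfrak h}
\newcommand{\gal}{\mathfrak g_\alpha}
\newcommand{\frl}{\mathfrak l}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
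\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ba}{\mathbf a}
\newcommand{\bu}{\mathbf u}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
\large\bf Sharp minimal velocity estimates for the massless spin-boson model\\ at arbitrary coupling
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A finite-level atom is coupled linearly to massless bosons in $\R^d$, with a spectral density of order $\om^{1+\al}$, $\al>0$, at low frequency $\om$. We show that the radial density of bosons at time $t$ and distance $r$ differs from that of the cloud bound to the atom by $O((1+|t-r|)^{-1-\al})$. For $\al>d-2$ there is an additional explicit factor near the atom. The number of bosons with momentum below $\delta$ is $O(\delta^\al)$, uniformly in time. These bounds hold at every coupling strength, with no Fermi Golden Rule condition or other spectral hypothesis. We also find the exact asymptotics of the density on the scale $|x|\sim t$, which shows that the exponents are optimal. This improves the weak-coupling estimates of De Roeck and Kupiainen.
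\end{abstract}

\section{Model and result}

An atom in contact with a massless field is expected to end up in a bound state, while the bosons that it emits leave at the speed of light. De Roeck and Kupiainen \cite{DK2} made this quantitative for generalised spin-boson models, assuming small coupling and a Fermi Golden Rule condition. Here we remove both assumptions. We also sharpen their estimate to one that is pointwise in the distance from the atom, holds up to and across the light cone, and has optimal exponents. Earlier work is discussed after the statements, in Section \ref{sec:disc}.

\subsection{The model}

Let $\HH=\HH_\sys\otimes\Gamma(\hh)$, where $\dim\HH_\sys<\infty$ and $\Gamma(\hh)$ is the bosonic Fock space over $\hh=L^2(\R^d)$, $d\ge1$, with vacuum $\Omega$ and number operator $N$. Write $\om$ for the Fourier multiplier $|k|$, and put $\Phi(f)=a^*(f)+a(f)$ and $\cW(f)=\e^{\i\Phi(f)}$. The Hamiltonian is
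\begin{equation}
H=H_\sys+H_\res+\lambda D\otimes\Phi(\phi),\qquad H_\res=\d\Gamma(\om),
\end{equation}
with Hermitian matrices $H_\sys,D$ and $\lambda\in\R$. Under the assumption below, $H$ is self-adjoint on $\Dom H_\res$. We denote by $P_E$ the eigenprojections of $H$, by $P$ their sum, and by $\KK$ the range of $P$, the space of bound states.

For $\Psi\in\Dom N^{1/2}$ define $\ba\Psi\in\hh\otimes\HH=L^2(\R^d;\HH)$ by $a(f)\Psi=\int\overline{f(x)}(\ba\Psi)(x)\,\d x$. The \emph{boson density} $n[\rho]$ is linear in $\rho$ and is given by
\[
n\big[|\Psi\rangle\langle\Psi'|\big](x)=\br{(\ba\Psi')(x),(\ba\Psi)(x)} .
\]
We write $\Psi_t=\e^{-\i tH}\Psi_0$, $\rho_t=\e^{-\i tH}\rho\,\e^{\i tH}$ and $n_t=n[|\Psi_t\rangle\langle\Psi_t|]$, so that $\br{\Psi_t,\d\Gamma(\theta(x))\Psi_t}=\int\theta n_t$ for bounded $\theta$. The densities in our theorems come from functions $\ba\Psi$ with bounded Fourier support, so they are continuous.

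\subsection{Assumptions}

\begin{definition}
Let $\al>0$ and $\ell=\lfloor\al\rfloor+3$. The space $\gal$ consists of all $f\in\hh$ for which $\hat f\in C^\ell(\R^d\setminus\{0\})$ has bounded support and
\[
|\partial^m\hat f(k)|\le C|k|^{(\al+2-d)/2-|m|},\qquad |m|\le\ell .
\]
\end{definition}

For $0<\al<1$, this space contains the space $\hh_\al$ of \cite{DK2}, where the same bound is required with some $\beta>\al$ in place of $\al$.

\begin{assumption}[Infrared regularity]
For some $\al>0$ we have $\phi\in\gal$, and $\Psi_0$ is a unit vector in the dense space
$\mathcal D_\al=\mathrm{Span}\{v\otimes\cW(f)\Omega\mid v\in\HH_\sys,\ f\in\gal\}$.
\end{assumption}

This is our only hypothesis. The matrices $H_\sys,D$ and the number $\lambda$ are arbitrary.

\subsection{Results}

Constants $C$ depend on the model, including $\lambda$, and on $\Psi_0$. We set
\[
\br y=1+|y|,\qquad q=\frac{1+\al}2,\qquad \sigma=\max\Big\{0,\frac{\al+2-d}2\Big\}.
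\]
In the range $d\ge3$, $\al<1$ treated in \cite{DK2}, one has $\sigma=0$.

\begin{theorem}[Soft mode bound]\label{thm:soft}
For all $\delta>0$,
\[
\sup_{t\ge0}\br{\Psi_t,\d\Gamma(1_{|k|\le\delta})\Psi_t}\le C\delta^\al .
\]
\end{theorem}

Our main result is the following.

\begin{theorem}[Minimal velocity estimate]\label{thm:main}
The space $\KK$ is finite dimensional. There are a density matrix $\varrho^+$ on $\KK$ and Hermitian operators $\varrho^{(t)}$ on $\KK$, with $\Tr\varrho^{(t)}=1$ and $\|\varrho^{(t)}-\varrho^+_t\|\le C\br t^{-\al}$, such that for all $t\ge0$ and $r>0$
\begin{equation}\label{eq:main}
\int_{|x|=r}\big|n_t-n[\varrho^{(t)}]\big|\le C\,\br{t-r}^{-1-\al}\Big(1+\frac t{\br r}\Big)^{\sigma}.
\end{equation}
If $\al<d$, then for all $0\le R\le t$
\begin{equation}\label{eq:integrated}
\int_{||x|-t|\ge R}\big|n_t-n[\varrho^+_t]\big|\,\d x\le C\br R^{-\al}.
\end{equation}
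\end{theorem}

Thus the emitted bosons stay at a distance of order one from the light cone. A ground state $\Psi_{\rm gs}$ always exists \cite{Ge1}. If it is the only bound state, then $\varrho^{(t)}=\varrho^+=|\Psi_{\rm gs}\rangle\langle\Psi_{\rm gs}|$. This is so under the hypotheses of \cite{DK2}: by the first theorem of \cite{DK1}, all unit vectors then relax to the same state on an irreducible algebra. Under those hypotheses, \eqref{eq:main} gives
\begin{equation}\label{eq:compare}
\big|\br{\Psi_t,\d\Gamma(\theta(x/t_c))\Psi_t}-\br{\Psi_{\rm gs},\d\Gamma(\theta(x/t_c))\Psi_{\rm gs}}\big|\le C_\theta\,t_c\,\br t^{-1-\al},\qquad 0<t_c\le t,
\end{equation}
for every bounded $\theta$ supported in a ball $|x|\le r_\theta<1$.

The last theorem identifies the leading terms. Let
\[
\bar D=\sum_EP_EDP_E,\qquad \mu=\big(\Tr\varrho^+\bar D^2\big)^{1/2}.
\]
If $\dim\KK=1$, then $\mu=|\br{\Psi_{\rm gs},D\Psi_{\rm gs}}|$. If $D$ is positive definite, then $\mu>0$ for every $\lambda$.

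\begin{theorem}[Exact asymptotics]\label{thm:asym}
Suppose that $\varphi(k)=\lim_{\epsilon\downarrow0}\epsilon^{-(\al+2-d)/2}\hat\phi(\epsilon k)$ exists for all $k\ne0$. For $s=0,1$ let $U_s$ be the distribution with $\hat U_s(k)=\e^{-\i s|k|}\varphi(k)/|k|$; it is a function away from $|x|=s$. For every $y>0$ with $y\neq1$ we have, in $L^1(\{|x|=y\})$ as $t\to\infty$,
\begin{equation}\label{eq:profile}
t^{d+\al}n_t(tx)\to\lambda^2\mu^2|U_0(x)-U_1(x)|^2,\qquad
t^{d+\al}n[\varrho^{(t)}](tx)\to\lambda^2\mu^2|U_0(x)|^2 .
\end{equation}
The second limit also holds with $\varrho^+_t$ in place of $\varrho^{(t)}$. Moreover, for every $L>0$,
\begin{equation}\label{eq:softprofile}
t^\al\br{\Psi_t,\d\Gamma(1_{|k|\le L/t})\Psi_t}\to\lambda^2\mu^2\int_{|k|\le L}|\hat U_0-\hat U_1|^2\,\d k .
\end{equation}
\end{theorem}

For example, let $d=3$ and $\hat\phi(k)=|k|^{(\al-1)/2}$ near $0$. Put $\Delta(y)=(1-y)^{-q}-(1+y)^{-q}$. Then, for $0<y<1$ and with a constant $c_\al>0$,
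\begin{equation}\label{eq:example}
\lim_{t\to\infty}t^{1+\al}\int_{|x|=yt}\big(n_t-n[\varrho^{(t)}]\big)
=c_\al\lambda^2\mu^2\,\Delta(y)\Big(\Delta(y)+4y^{-q}\sin^2\frac{\pi q}2\Big).
\end{equation}
If $\lambda\mu\ne0$, the limit is positive and is of order $(1-y)^{-1-\al}$ as $y\to1$. If also $\al>1$ and $q\notin2\mathbb N$, it is of order $y^{-\sigma}$ as $y\to0$. Hence the exponents in \eqref{eq:main} and \eqref{eq:integrated} cannot be improved in general. By \eqref{eq:softprofile}, the same is true for Theorem \ref{thm:soft}.

\subsection{Discussion}\label{sec:disc}

The closest earlier result is \cite{DK2}. For $d\ge3$, $0<\al<1$ and small $\lambda\ne0$, and under the Fermi Golden Rule condition, it bounds the soft modes by $C\delta^{\al'}$ for each $\al'<\al$. It also bounds the left side of \eqref{eq:compare} by $Ct^{-\al}$, for smooth $\theta$ and $\lambda^{-2}\le t_c\le t$. The proof uses the polymer expansion of \cite{DK1}. The limit was identified with the ground state value in \cite{DGK}, where asymptotic completeness is deduced.

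Without small coupling, Faupin and Sigal \cite{FS} proved minimal velocity bounds for more general atoms. Their bounds are integrated over time, with a weight that depends on the growth of the boson number. Related propagation estimates are due to G\'erard \cite{Ge2}, and maximal velocity estimates to Bony, Faupin and Sigal \cite{BFS}. Bound states at arbitrary coupling have been studied with positive commutators in \cite{GGM,Mo}; we give a direct treatment because we need the shape of the bound cloud.

Several of our ingredients have precedents. Combining a weak norm with compactness is a standard method for transfer operators \cite{IM}, and turning uniform decay into a rate by iteration goes back to Morawetz \cite{Mor}. Our field moments are a version of the hierarchy of Tanimura and Kubo \cite{TK}. Mascherpa et al.\ \cite{MSHP} observed that an expansion around the interacting dynamics can be bounded term by term using unitarity. That eigenvectors are asymptotic vacua is well known in scattering theory, see \cite{DG}.

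Two things are not achieved here. Our constants come from a compactness argument, so we have no control of their dependence on $\lambda$. And if $\mu=0$, as in the unbiased two-level model with a single bound state, the limits in Theorem \ref{thm:asym} vanish and we do not determine the next order.

\subsection{Strategy of the proof and outline of the paper}

The field at distance $r$ and time $t$ is an integral of $D(s)=\e^{\i sH}D\e^{-\i sH}$, concentrated near the retarded time $s=t-r$. So we need to control time correlations of the atom.

Section \ref{sec:relax} shows that these correlations relax to those of bound states. The main tool is the restart formula \eqref{eq:restart}. It replaces the state by a superposition of states started from the vacuum, with an error due to old bosons that are absorbed after a long delay. Energy conservation and compactness give uniform relaxation without a rate. The restart formula then gives $\epsilon(4t)\le C\epsilon(t)^2+Ct^{-\al}$ for the distance $\epsilon(t)$ to the bound states, and so $\epsilon(t)\le Ct^{-\al}$.

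This is one power of $t$ short of \eqref{eq:main}. In Section \ref{sec:proofs} we gain that power for quantities that vanish on bound states. For such a quantity, the effect of absorbing an old boson decays like the quantity itself, which leads to a closed integral inequality. We use it twice, first for amplitudes and then for densities. Estimates on the free wave equation are proved in the Appendix.

\subsection{Notation}

From now on we rescale $D$ and $\phi$ so that $\lambda=1$ and $\|D\|\le1$. We write $f_t=\e^{-\i t\om}f$ for $f\in\hh$, and $O(t)=\e^{\i tH}O\e^{-\i tH}$. The letter $M$ always denotes an operator on $\HH_\sys$ with $\|M\|\le1$. The trace norm is $\|\cdot\|_1$ and the partial trace over the field is $\Tr_\res$. Operators in $\BK$ are extended by zero to $\HH$.

We denote by $\|\cdot\|_{S_r}$ the $L^2$ norm on the sphere $S_r=\{|x|=r\}$, also for vector-valued functions. Fix $\chi\in C_c^\infty((\frac12,2))$ with $\sum_{j\in\mathbb Z}\chi(2^jy)=1$ for $y>0$, and put $\chi_\delta=\chi(\om/\delta)$. Finally, $\kappa=q-\sigma=\min\{q,(d-1)/2\}$.

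\section{Relaxation to the bound states}\label{sec:relax}

We use the standard pull-through formula, for $f\in\hh$ and $t\in\R$,
\begin{equation}\label{eq:pull}
\e^{\i tH}a(f)\e^{-\i tH}=a(f_{-t})-\i\int_0^t\br{f,\phi_{t-s}}D(s)\,\d s .
\end{equation}
On $\Dom N^{1/2}$ it reads
\begin{equation}\label{eq:duhamel}
\e^{\i tH}\ba\Psi_t=\e^{-\i t\om}\ba\Psi-\i\int_0^t\phi_{t-s}\otimes D(s)\Psi\,\d s .
\end{equation}
The frequencies at which the atom cannot radiate form the closed set
\[
Z=(-\infty,0]\cup\{z>0\mid \hat\phi=0\text{ on }|k|=z\}.
\]
For $z\in Z$ let $\phi^z=(\om-z)^{-1}\phi$. The following bounds are proved in the Appendix.

\begin{proposition}[One-particle bounds]\label{prop:one}
Let $f,f'\in\gal$. Uniformly in $z\in Z$, $u\ge0$ and $r,\delta>0$:
\begin{enumerate}
\item $|\br{f',f_{\pm u}}|\le C\br u^{-2-\al}$.
\item $\|\chi_\delta f_u\|_{S_r}\le C\delta^{q+1}\br{\delta(r-u)}^{-2-\al}$ and
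$\|f_u\|_{S_r}\le C\br{r-u}^{-q-1}\min\{1,\br r/\br{r-u}\}^\kappa$.
\item $\|\chi_\delta\phi^z_u\|_{S_r}\le C\delta^q\br{\delta(r-u)}^{-1-\al}$ and $\|\phi^z\|_{S_r}\le C\br r^{-q}$.
\item $|\hat\phi^z(k)|\le C|k|^{(\al-d)/2}$, and $\{\phi^z\mid z\in Z\}$ is relatively compact in $\hh$.
\end{enumerate}
\end{proposition}

For $f\in\hh$ we have, boundedly in $z\in Z$,
\begin{equation}\label{eq:res}
-\i\int_0^t\br{f,\phi_u}\e^{\i uz}\,\d u=-\br{f,\phi^z}+\e^{\i tz}\br{f,\phi^z_t}\ \longrightarrow\ -\br{f,\phi^z}\qquad(t\to\infty).
\end{equation}

\subsection{Bound states}

\begin{lemma}\label{lem:bound}
The space $\KK$ is finite dimensional and is contained in $\Dom N^{1/2}$. If $H\psi=E\psi$ and $f\in\hh$, then
\begin{equation}\label{eq:cloud}
a(f)\psi=-\i\lim_{t\to\infty}\int_0^t\br{f,\phi_u}D(-u)\psi\,\d u=-G_f(E-H)D\psi,
\end{equation}
where $G_f(z)=\br{f,\phi^z}$ on $Z$ and $G_f=0$ elsewhere. For all unit vectors $\psi\in\KK$,
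\begin{equation}\label{eq:cloudbound}
\|\ba\psi\|_{S_r}\le C\br r^{-q},\qquad\|\chi_\delta\ba\psi\|_{S_r}\le C\delta^q\br{\delta r}^{-1-\al}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be a normalised eigenvector and let $\nu$ be the spectral measure of $E-H$ in $D\psi$. First take $\hat f\in C_c^\infty(\R^d\setminus\{0\})$. By \eqref{eq:pull},
\[
a(f)\psi=\e^{\i t(E-H)}a(f_{-t})\psi-\i\int_0^t\br{f,\phi_u}\e^{\i u(E-H)}D\psi\,\d u .
\]
The first term tends to zero as $t\to\pm\infty$, because $\psi\in\Dom H_\res^{1/2}$ and $\om^{-1/2}f_{-t}\to0$ weakly. Comparing the two limits gives $\int_\R\br{f,\phi_u}\e^{\i uz}\d u=0$ for $\nu$-almost all $z$. For $z>0$ this integral equals $2\pi\int_{|k|=z}\overline{\hat f}\hat\phi$. Using countably many $f$, we see that $\nu$ is carried by $Z$. Now \eqref{eq:res} gives \eqref{eq:cloud}.

Summing over an orthonormal basis of such $f$ gives $\psi\in\Dom N^{1/2}$. Then $a(f_{-t})\psi\to0$ for all $f\in\hh$, so \eqref{eq:cloud} holds for all $f$. In particular, the one-particle density matrix of $\psi$ is $\int|\phi^z\rangle\langle\phi^z|\,\d\nu(z)$. This gives \eqref{eq:cloudbound} for eigenvectors.

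Choose a finite-rank projection $\pi$ and a number $m$ with $\|(1-\pi)\phi^z\|^2\le1/4$ and $\|\phi^z\|^2\le m/4$ for all $z\in Z$. The finite-rank projection $Q=1\otimes1_{N\le m}\Gamma(\pi)$ obeys $1-Q\le N/m+\d\Gamma(1-\pi)$. So $\br{\psi,Q\psi}\ge1/2$ for every normalised eigenvector, and $\dim\KK\le2\Tr Q$. Now \eqref{eq:cloudbound} extends to $\KK$ by linearity.
\end{proof}

\subsection{Admissible states}

Since $\mathcal D_\al$ is dense and $\dim\KK<\infty$, there is a finite set $F\subset\gal$, with $0\in F$, such that the span of the vectors $v\otimes\cW(f)\Omega$, $f\in F$, contains $\Psi_0$ and is mapped onto $\KK$ by $P$. Let $V_t=\e^{-\i t(H-H_\sys)}$. On the eigenspace $D=e$ we have
\begin{equation}\label{eq:vanhove}
V_t=(\text{phase})\times\e^{-\i tH_\res}\,\cW\Big(-e\int_0^t\phi_{-u}\,\d u\Big).
\end{equation}
Call a vector \emph{elementary} if it has the form
\[
M_kV_{t_k}\cdots M_1V_{t_1}\big(v\otimes\cW(f)\Omega\big),\qquad k\ge0,\quad t_i\ge0,\quad\|v\|\le1,\quad f\in F .
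\]
By \eqref{eq:vanhove}, it is a finite linear combination of coherent vectors with bounded Fourier support. Let $\cV$ be the closed convex hull of the elementary vectors. Let $\cR$ be the convex hull of the operators $|\Psi\rangle\langle\Psi'|$ with $\Psi,\Psi'\in\cV$, and let $\overline\cR$ be its closure in trace norm. These sets are balanced and lie in the respective unit balls.

Define
\[
p(g)=\int_0^\infty|\br{g,\phi_s}|\,\d s+\max_{f\in F}\sup_{s\ge0}|\br{g,f_s}|,\qquad\frl=\{g\in\hh\mid p(g)<\infty\}.
\]
With the norm $\|g\|+p(g)$, the space $\frl$ is separable, since it embeds in $\hh\oplus L^1(\R_+)$. It is invariant under the free evolution, and $p(g_{-u})\to0$ as $u\to\infty$ for $g\in\frl$. By Proposition \ref{prop:one},
\begin{equation}\label{eq:pdecay}
p(g_{-u})\le C_g\br u^{-1-\al},\qquad g\in\gal,\ u\ge0 .
\end{equation}

\begin{lemma}\label{lem:V}
\begin{enumerate}
\item $\cV$ is invariant under all $M$ and under $\e^{-\i tH}$, $t\ge0$. The vector $\Psi_0$ and the unit ball of $\KK$ lie in $C\cV$.
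\item For $g\in\frl$, the operator $a(g)$ maps $\cV$ continuously into $p(g)\cV$.
\item $\big\|\int_0^T\om^{1/2}\phi_{T-s}\otimes D(s)\Psi\,\d s\big\|\le C$ for all $\Psi\in\cV$ and $T\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Invariance under $\e^{-\i tH}$ follows from the Trotter formula. By the mean ergodic theorem, $P_E\cV\subset\cV$. The rest follows from the choice of $F$.

2) Let $\Psi$ be elementary, with $T=\sum t_i$. Using \eqref{eq:pull} for $V_t$, move $a(g)$ to the right. This gives $a(g)\Psi=\i\br{g,f_T}\Psi-\i\int_0^T\br{g,\phi_s}\Psi^{(s)}\d s$, where $\Psi^{(s)}$ is elementary, with one more factor $D$. So $a(g)$ maps the convex hull of the elementary vectors into $p(g)\cV$, and in the same way $\|a(g)^2\Psi\|\le p(g)^2$ there. If $\Xi$ is a difference of two vectors in this hull, then
\[
\|a(g)\Xi\|^2\le\|\Xi\|\,\|a^*(g)a(g)\Xi\|=\|\Xi\|\big(\|a(g)^2\Xi\|^2+\|g\|^2\|a(g)\Xi\|^2\big)^{1/2}\le C_g\|\Xi\| .
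\]
As $a(g)$ is closed, the claim follows.

3) By convexity and continuity we may take $\Psi$ elementary. Apply $\om^{1/2}$ to \eqref{eq:duhamel} and take the squared norm. The square of the quantity in question is then at most
\[
\br{\Psi_T,H_\res\Psi_T}-\br{\Psi,H_\res\Psi}+2\int_0^T\|a(\om\phi_{-s})\Psi\|\,\d s .
\]
The integral is bounded by item 2) and \eqref{eq:pdecay}, since $\om\phi\in\gal$. By conservation of $H$ and items 1) and 2), the difference of field energies is at most $2\|H_\sys\|+4p(\phi)$.
\end{proof}

The maps $\cA(g)\rho=a(g)\rho+\rho\,a^*(g)$ commute, are real-linear in $g\in\frl$, and send $\cR$ into $2p(g)\cR$. For $\rho\in\cR$, normal ordering gives
\begin{equation}\label{eq:char}
\Tr_\res\big(\cW(g)\rho\big)=\e^{-\|g\|^2/2}\sum_{n\ge0}\frac{\i^n}{n!}\Tr_\res\big(\cA(g)^n\rho\big).
\end{equation}
This is immediate for coherent vectors and extends by item 2). It has two consequences, which also hold for averages of elements of $\cR$.
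\begin{itemize}
\item[(a)] The functions \eqref{eq:char} of $g\in\frl$ are equicontinuous.
\item[(b)] For $g=\sum_{i\le n}x_ig_i$ they extend to entire functions of $x\in\mathbb C^n$, locally bounded uniformly in $\rho$. By Vitali's theorem, pointwise convergence of a sequence of them implies convergence of all derivatives in $x$.
\end{itemize}
Fix $w(u)=C\br u^{-1-\al}$ with $w(u)\ge2p(\phi_{-u})$. For $\bu=(u_1,\dots,u_n)\in\R_+^n$ put $\cA_\bu=\prod_i\cA(\phi_{-u_i})$. Then
\begin{equation}\label{eq:A}
\cA_\bu\cR\subset w(u_1)\cdots w(u_n)\,\cR .
\end{equation}

\subsection{Correlation functionals and the restart formula}

A \emph{word} is a time-ordered product $X=M_k(s_k)\cdots M_1(s_1)$, with $s_k\ge\dots\ge s_1\ge0$. The empty word is $1$. We write $X[\bu]$ for the word obtained by inserting $D(u_1),\dots,D(u_n)$ at their chronological places; coinciding times form a null set and play no role. If all times of $X$ are at most $t$, then $\e^{-\i tH}X\cV\subset\cV$.

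A pair of words defines the \emph{correlation functional} $\cF(\rho)=\Tr(X\rho X'^*)$. We put
\begin{equation}\label{eq:Fu}
\cF_\bu(\rho)=\sum_{I\subset\{1,\dots,n\}}(-\i)^{|I|}\,\i^{\,n-|I|}\Tr\big(X[\bu_I]\,\rho\,X'[\bu_{I^c}]^*\big),
\end{equation}
which inserts the commutator $-\i[D,\cdot\,]$ at each time $u_i$. Thus $|\cF_\bu(\rho)|\le2^n\|\rho\|_1$. By cyclicity of the trace, $\cF_\bu=0$ if some $u_i$ exceeds all times of $X$ and $X'$. For $\bu\in[0,t]^n$ let
\[
\cS^t_\bu\rho=\sum_I(-\i)^{|I|}\,\i^{\,n-|I|}\big(1[\bu_I]\,\rho\,1[\bu_{I^c}]^*\big)_t,\qquad\text{so that}\quad\cS^t_\bu\cR\subset2^n\cR .
\]
We use two seminorms,
\[
\|\rho\|_*=\sup_\cF|\cF(\rho)|,\qquad[\rho]=\sum_{n\ge0}\frac{2^n}{n!}\int_{\R_+^n}\|\Tr_\res\cA_\bu\rho\|_1\,\d\bu .
\]
The second is bounded on $\cR$ by \eqref{eq:A}. The first obeys $\|\rho_t\|_*\le\|\rho\|_*\le\|\rho\|_1$ for $t\ge0$.

\begin{lemma}\label{lem:restart}
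Let $\rho\in\cR$ and $t\ge0$.
\begin{enumerate}
\item $\|\rho\|_*\le[\rho]$ and $[\rho_t]\le C\|\rho\|_*+C\br t^{-\al}$.
\item There are operators $K_t\rho\in[\rho]\,\overline\cR$ and $\rho^\bu\in\prod_iw(t+u_i)\,\cR$ such that, for every $\cF$,
\begin{equation}\label{eq:restart}
\cF(\rho_t)=\cF(K_t\rho)+\sum_{n\ge1}\ \int_{u_1>\dots>u_n>0}\cF_\bu(\rho^\bu)\,\d\bu .
\end{equation}
In particular, $\|\rho_t-K_t\rho\|_*\le C\br t^{-\al}$.
\item On $\BK$, the seminorm $\|\cdot\|_*$ is a norm and is invariant under the dynamics.
\end{enumerate}
\end{lemma}

Formula \eqref{eq:restart} extends by linearity to $\rho\in C\cR$, and to absolutely convergent integrals of correlation functionals.

\begin{proof}
Let $\mathcal E\rho=\Tr_\res\rho\otimes|\Omega\rangle\langle\Omega|$. We first prove
\begin{equation}\label{eq:wick}
\cF(\rho)=\sum_{n\ge0}\frac1{n!}\int_{\R_+^n}\cF_\bu(\mathcal E\cA_\bu\rho)\,\d\bu .
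\end{equation}
Suppose that $\rho=\varrho\otimes|\e^{a^*(f)}\Omega\rangle\langle\e^{a^*(f')}\Omega|$, with a matrix $\varrho$ and $f,f'\in\hh$. Then $\cA_\bu\rho=\prod_i\eta(u_i)\rho$, where $\eta(u)=\br{\phi_{-u},f}+\br{f',\phi_{-u}}$. The integrals in \eqref{eq:wick} run over $[0,T]^n$, where $T$ is the largest time in $\cF$. Both sides are entire in $f$ and anti-entire in $f'$, so it suffices to take $f=f'$.

Then $\e^{a^*(f)}\Omega$ is a multiple of $W\Omega$, with $W=\cW(-\i f)$. In the interaction picture with respect to $H_\res$, conjugation by $W$ adds $\eta(u)D$ to the generator. So $W^*M(s)W=Y(s)^*M(s)Y(s)$, where the unitaries $Y(s)$ solve $\i Y'=\eta(s)D(s)Y$, $Y(0)=1$. The Dyson series gives
\[
W^*XW=Y(T)^*\sum_{n\ge0}\frac{(-\i)^n}{n!}\int_{[0,T]^n}\prod_i\eta(u_i)\,X[\bu]\,\d\bu ,
\]
and likewise for $X'$. This proves \eqref{eq:wick} for such $\rho$. It extends to $\cR$ by linearity, Lemma \ref{lem:V} 2), and dominated convergence using \eqref{eq:A}.

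1) The first inequality follows from \eqref{eq:wick}. If the times of $X$ are at most $t$, then \eqref{eq:pull} gives
\[
a(g)\e^{-\i tH}X=\e^{-\i tH}Xa(g_{-t})-\i\int_0^t\br{g,\phi_{t-s}}\e^{-\i tH}X[s]\,\d s .
\]
Apply this to the factors of $\cA(g_1)\cdots\cA(g_n)\rho_t$ one after another. Whenever a factor reaches $\rho$, stop expanding that term and use $\cA(g)\cR\subset2p(g)\cR$. In the terms where no factor reaches $\rho$, the trace against any $M$ is an integral of correlation functionals of $\rho$. Hence
\begin{equation}\label{eq:moments}
\|\Tr_\res\cA(g_1)\cdots\cA(g_n)\rho_t\|_1\le2^n\Big(\|\rho\|_*\prod_ip(g_i)+\sum_ip\big((g_i)_{-t}\big)\prod_{j\ne i}p(g_j)\Big).
\end{equation}
Take $g_i=\phi_{-u_i}$, integrate, and use $\int_t^\infty w\le C\br t^{-\al}$.

2) Let $\tilde\cF(\rho)=\cF(\rho_t)$; this is $\cF$ with all times shifted by $t$. We claim that
\[
\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{[t,\infty)^n}\tilde\cF_\bu(\cA_\bu\rho)\,\d\bu
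=\sum_{n\ge0}\frac1{n!}\int_{[0,t]^n}\tilde\cF_\bu(\mathcal E\cA_\bu\rho)\,\d\bu .
\]
Indeed, expand each integrand on the left by \eqref{eq:wick}. The double series converges absolutely by \eqref{eq:A}, and its integrand is symmetric in all variables. By the binomial formula, each variable is then integrated with weight $1_{[0,\infty)}-1_{[t,\infty)}$, as claimed. The identity is \eqref{eq:restart}, with
\[
K_t\rho=\sum_{n\ge0}\frac1{n!}\int_{[0,t]^n}\cS^t_\bu\mathcal E\cA_\bu\rho\,\d\bu,\qquad\rho^\bu=(-1)^{n+1}(\cA_{\bu+t}\rho)_t .
\]
Since $0\in F$, the singular value decomposition gives $\mathcal E\cA_\bu\rho\in\|\Tr_\res\cA_\bu\rho\|_1\cR$. So $K_t\rho\in[\rho]\overline\cR$. The sum in \eqref{eq:restart} is at most $\exp(2\int_t^\infty w)-1$ in modulus.

3) For $\varrho\in\BK$, the function $t\mapsto\|\varrho_t\|_*$ is non-increasing and almost periodic on $\R$, hence constant. If it is zero, apply \eqref{eq:moments} to $\varrho_{-t}\in C\|\varrho\|_1\cR$ and let $t\to\infty$. By \eqref{eq:char}, $\Tr_\res(\cW(g)\varrho)=0$ for all $g$ in the dense space $\frl$. So $\varrho=0$.
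\end{proof}

\subsection{Relaxation without a rate}

The next lemma takes the place of small coupling and of the Fermi Golden Rule.

\begin{lemma}\label{lem:compact}
Let $\Psi^j\in\cV$ and $\rho^j=|\Psi^j\rangle\langle\Psi^j|$ for $j\in\mathbb N$. Along a subsequence, there are times $t_j\in[j,2j]$ and an operator $0\le\varrho\in\BK$ such that $\|\rho^j_{t_j}-\varrho\|_*\to0$.
\end{lemma}

\begin{proof}
Let $\mathfrak A$ be the $C^*$-algebra generated by the operators $M\otimes\cW(g)$, $g\in\frl$. It acts irreducibly on $\HH$. Put $\bar\rho^j=j^{-1}\int_j^{2j}\rho^j_t\,\d t$. By (a) and the separability of $\frl$, we may assume that $\Tr(\bar\rho^jO)\to\varpi(O)$ for all $O\in\mathfrak A$. The commutator $[H,D]=[H_\sys,D]$ is bounded, so $D(s)$ is Lipschitz in norm. We may therefore also assume that $\Tr(D(s)\bar\rho^jD(s'))$ converges locally uniformly. The limit is a positive definite function of $s-s'$, so it equals $\int\e^{-\i z(s-s')}\d\nu(z)$ for a finite measure $\nu$.

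\emph{Step 1: the limit has finitely many bosons.} Apply Lemma \ref{lem:V} 3) to $\Psi^j_t$, square, average over $t$, and let $j\to\infty$. For all $T$ this gives
\[
\int\d\nu(z)\int\d k\,|k|\,|\hat\phi(k)|^2\,\frac{4\sin^2(T(|k|-z)/2)}{(|k|-z)^2}\le C .
\]
For $z\notin Z$ the inner integral tends to infinity with $T$. By Fatou's lemma, $\nu$ is carried by $Z$. For $g\in\frl$, formula \eqref{eq:pull} gives
\[
\|a(g)\Psi^j_{t+T}\|=\Big\|\int_0^T\br{g,\phi_u}D(T-u)\Psi^j_t\,\d u\Big\|+O(p(g_{-T})).
\]
Square and average over $t$, then let $j\to\infty$ and finally $T\to\infty$. By \eqref{eq:res},
\[
\lim_j\Tr\big(a(g)\bar\rho^ja^*(g)\big)=\int|\br{g,\phi^z}|^2\,\d\nu(z).
\]
By (b), this limit is the expectation of $a^*(g)a(g)$ in the regular positive functional $\varpi$.

\emph{Step 2: the limit is normal.} This is the classical criterion of \cite{DDR}, and we recall the argument. Choose an orthonormal basis $e_i\in\frl$ of $\hh$ whose span is dense in $\frl$. By Step 1, the mean occupation numbers $\bar n_i$ of these modes satisfy $\sum\bar n_i=\int\|\phi^z\|^2\d\nu<\infty$. By the Stone--von Neumann theorem, the restriction of $\varpi$ to the atom and the first $m$ modes is given by a positive trace-class operator. Tensor it with the vacuum of the other modes. The probability that one of the modes $m+1,\dots,m'$ is occupied is at most $\sum_{i>m}\bar n_i$, so these operators form a Cauchy sequence in trace norm. By (a), the limit $\bar\rho$ represents $\varpi$ on all of $\mathfrak A$.

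\emph{Step 3: the limit lives on $\KK$.} By \eqref{eq:vanhove}, $V_s^*\mathfrak AV_s\subset\mathfrak A$. For $O\in\mathfrak A$, expand $O(s)$ in the Dyson series in $H_\sys$. All integrands belong to $\mathfrak A$, so $\Tr(\bar\rho^jO(s))\to\Tr(\bar\rho\,O(s))$ by dominated convergence. But $|\Tr\bar\rho^j(O(s)-O)|\le2|s|\|O\|/j$. So $\bar\rho$ commutes with $\e^{-\i sH}$. Being compact, it satisfies $\bar\rho=P\bar\rho P$.

\emph{Step 4: removing the average.} We use Kadison's transitivity theorem \cite{Ka}: on a finite-dimensional subspace, any bounded operator agrees with an element of the irreducible algebra $\mathfrak A$, which can be taken self-adjoint if the operator is. Let $O\in\mathfrak A$ with $POP=0$. Choose $Q=Q^*\in\mathfrak A$ that agrees with $P$ on $\KK+O\KK$. Then $(1-Q)P=0$ and $QOP=0$. Since
\[
|\Tr\rho^j_tO|\le\|O\|\,\|(1-Q)\Psi^j_t\|+\|QO\Psi^j_t\|,
\]
Step 3 shows that the average of $|\Tr\rho^j_tO|$ over $t\in[j,2j]$ tends to zero. For any countable family of such $O$ we can therefore choose $t_j$ so that all $\Tr\rho^j_{t_j}O$ tend to zero.

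Let $\psi_a$ be an orthonormal basis of $\KK$, and choose $O_{ab}\in\mathfrak A$ with $PO_{ab}P=|\psi_a\rangle\langle\psi_b|$. Use the family $O-\sum_{a,b}\br{\psi_a,O\psi_b}O_{ab}$, where $O=M\otimes\cW(g)$ and $M,g$ run through countable dense sets. Along a subsequence the numbers $\Tr\rho^j_{t_j}O_{ab}$ converge. Call the limits $\br{\psi_b,\varrho\psi_a}$; this defines $\varrho\in\BK$. Using (a), we get $\Tr\rho^j_{t_j}O\to\Tr\varrho O$ for all $O\in\mathfrak A$. In particular $\varrho\ge0$. By (b), $\Tr_\res\cA_\bu(\rho^j_{t_j}-\varrho)\to0$ for every $\bu$. So $[\rho^j_{t_j}-\varrho]\to0$ by dominated convergence, and Lemma \ref{lem:restart} 1) finishes the proof.
\end{proof}

\subsection{The rate of relaxation}

\begin{proposition}\label{prop:rate}
For every $\rho\in\cR$ there is $\rho^+\in\BK$, with $\|\rho^+\|_1\le C$ and $\Tr\rho^+=\Tr\rho$, such that
\[
\|\rho_t-\rho^+_t\|_*\le[\rho_t-\rho^+_t]\le C\br t^{-\al},\qquad t\ge0 .
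\]
The constants do not depend on $\rho$. If $\rho=|\Psi\rangle\langle\Psi|$ with $\Psi\in\cV$, then $\rho^+\ge0$.
\end{proposition}

\begin{proof}
Let $\mathrm{dist}(\rho)$ be the distance from $\rho$ to $\BK$ in $\|\cdot\|_*$. This is a seminorm, and $\mathrm{dist}(\rho_t)$ is non-increasing in $t$. By Lemma \ref{lem:compact} and polarisation,
\[
\epsilon(t):=\sup_{\rho\in\cR}\mathrm{dist}(\rho_t)\to0\qquad(t\to\infty).
\]
Fix $\rho\in\cR$ and let $\varrho^t\in\BK$ be a closest point to $\rho_t$. Then $\|\varrho^t\|_*\le2$, so $\varrho^t\in C\cR$ by Lemma \ref{lem:restart} 3) and Lemma \ref{lem:V} 1). Put $\xi=(\rho_t-\varrho^t)_t\in C\cR$. Lemma \ref{lem:restart} gives $[\xi]\le C\epsilon(t)+C\br t^{-\al}$, and
\[
\mathrm{dist}(\rho_{4t})=\mathrm{dist}(\xi_{2t})\le\mathrm{dist}\big((K_t\xi)_t\big)+\|\xi_t-K_t\xi\|_*\le[\xi]\,\epsilon(t)+C\br t^{-\al}.
\]
Hence $\epsilon(4t)\le C\epsilon(t)^2+C\br t^{-\al}$. For large $t$ we have $C\epsilon(t)\le\frac124^{-\al}$, and iteration gives $\epsilon(t)\le C\br t^{-\al}$.

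For $t'\ge t$ we have $\|(\varrho^t)_{-t}-(\varrho^{t'})_{-t'}\|_*=\|(\varrho^t)_{t'-t}-\varrho^{t'}\|_*\le2\epsilon(t)$. So $(\varrho^t)_{-t}$ has a limit $\rho^+$, and $\|\rho_t-\rho_t^+\|_*\le3\epsilon(t)$. Applying Lemma \ref{lem:restart} 1) to $\rho_{t/2}-\rho^+_{t/2}$ gives the bound on $[\rho_t-\rho_t^+]$. The traces agree because $\Tr$ is a correlation functional. If $\rho=|\Psi\rangle\langle\Psi|$, Lemma \ref{lem:compact} for a constant sequence shows that $\rho^+$ is a limit of positive operators $\varrho_{-t_j}$.
\end{proof}

We let $\varrho^+$ be the density matrix that this proposition assigns to $|\Psi_0\rangle\langle\Psi_0|\in C\cR$.

\section{Proofs of the main theorems}\label{sec:proofs}

We begin with two lemmas that serve both the spatial and the momentum estimates.

\subsection{General tools}

An \emph{envelope} is an even function $\gamma:\R\to(0,\infty)$ such that, on $\R_+$, $\gamma(t)$ is non-increasing and $\br t^{1+\al}\gamma(t)$ is non-decreasing. Positive constants are envelopes, and so are sums of envelopes. For $b:\R\to\R_+$ and $t\ge0$ put
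\[
Jb(t)=\int_0^\infty w(t+u)\,b(t-u)\,\d u .
\]

\begin{lemma}\label{lem:boot}
Let $\gamma$ be an envelope. Then $J\gamma\le C\gamma$. Let $A\ge1$, and let $b:\R\to[0,A\gamma(0)]$ be measurable, with $b(t)\le A\gamma(t)$ for $t<0$ and
\begin{equation}\label{eq:boot}
b(3t)\le\tfrac14\,3^{-1-\al}\,b(t)+A\gamma(t)+A\,Jb(t),\qquad t\ge A .
\end{equation}
Then $b\le C_A\gamma$. The constants do not depend on $\gamma$.
\end{lemma}

\begin{proof}
Write $s=t-u$. For $|s|\le t$ we have $w(t+u)\gamma(s)\le C\br s^{-1-\al}\gamma(t)$, and for $s<-t$ we have $\gamma(s)\le\gamma(t)$. This gives $J\gamma\le C\gamma$.

Fix $T$ and let $m=\sup_{t\le T}b(t)/\gamma(t)$, which is finite. Let $L\ge1$. In $Jb(t)$, use $b(s)\le A\gamma(s)$ if $s<-t$. For the remaining $s$, use $b(s)\le A\gamma(0)$ if $|s|\le L$, and $b(s)\le m\gamma(s)$ otherwise. Then
\[
Jb(t)\le C(AL+L^{-\al}m)\gamma(t),\qquad0\le t\le T .
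\]
Since $\gamma(t)\le3^{1+\al}\gamma(3t)$, a large $L=L(A)$ gives $b(3t)/\gamma(3t)\le C_A+m/2$ for $A\le t\le T/3$. Also $b/\gamma\le A\br{3A}^{1+\al}$ on $(-\infty,3A]$. So $m\le C_A+m/2$, uniformly in $T$.
\end{proof}

Let $\mathfrak k$ be a Hilbert space and $g\in L^1(\R;\mathfrak k)$. Define operators from $\HH$ to $\mathfrak k\otimes\HH$ by
\[
B=\int_\R g(s)\otimes D(s)\,\d s,\qquad B_t=\int_0^\infty g(s-t)\otimes D(s)\,\d s\qquad(t\in\R),
\]
and put
\[
\beta=\|BP\|,\qquad b(t)=\sup_{\Psi\in\cV}\|B_t\Psi\| .
\]
For a contraction $\theta$ on $\mathfrak k$, the functional
\[
\cG^t(\rho)=\Tr(\theta B_t\rho B_t^*)=\iint_{\R_+^2}\br{g(s'-t),\theta g(s-t)}\Tr\big(D(s)\rho D(s')\big)\,\d s\,\d s'
\]
is an integral of correlation functionals. It is bounded by $b(t)^2$ on $\overline\cR$.

\begin{lemma}[Amplitude bound]\label{lem:amp}
Let $\gamma$ be an envelope with $\int_{|s|\ge t}\|g(s)\|\,\d s\le\gamma(t)$ for all $t\ge0$. Then $b(t)\le C(\beta+\gamma(t))$ for all $t\in\R$, with $C$ independent of $\mathfrak k$, $g$ and $\gamma$.
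\end{lemma}

\begin{proof}
Clearly $b\le\gamma(0)$, and $b(t)\le\gamma(t)$ for $t\le0$. For $0\le u\le t$ we have
\begin{equation}\label{eq:shift}
\|B_t-\e^{\i uH}B_{t-u}\e^{-\i uH}\|\le\gamma(t-u),\qquad\|B_t-\e^{\i tH}B\e^{-\i tH}\|\le\gamma(t).
\end{equation}

We next estimate the effect of insertions. Define $B_t[\bu]$ by inserting under the integral. If $u$ exceeds all entries of $\bu$, then splitting the integral at $s=u$ gives
\begin{equation}\label{eq:commute}
B_t[u,\bu]-D(u)B_t[\bu]=\e^{\i uH}\,(B_{t-u}D-DB_{t-u})\,\e^{-\i uH}1[\bu].
\end{equation}
On $\cV$, the right side has norm at most $2b(t-u)$. By induction, $\|B_t[\bu]\Psi\|\le b(t)+2\sum_ib(t-u_i)$ for $\Psi\in\cV$. Now let $u_1>\dots>u_n$. In \eqref{eq:Fu}, pair the two terms that differ only in the side on which $u_1$ is inserted, and use \eqref{eq:commute} in both. The contributions with $D(u_1)$ in front cancel. Hence, for $\rho\in\cR$,
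\[
|\cG^t_\bu(\rho)|\le2^{n+1}\,b(t-u_1)\Big(b(t)+2\sum_{i\ge2}b(t-u_i)\Big).
\]
For $\cF=\cG^t$ and any $v\ge0$, the part of the sum in \eqref{eq:restart} with $u_1>v$ is therefore at most
\begin{equation}\label{eq:rem}
C\big(b(t)+Jb(t)\big)\int_v^\infty w(t+u)\,b(t-u)\,\d u .
\end{equation}

Take $\theta=1$, $\Psi\in\cV$, $\rho=|\Psi\rangle\langle\Psi|$ and $\xi=\rho_t-\rho^+_t\in C\cR$. Then $\|B_t\Psi_{2t}\|^2=\cG^t(\rho^+_{2t})+\cG^t(\xi_t)$. The first term is at most $(\beta+\gamma(t))^2$, by \eqref{eq:shift}. To the second we apply \eqref{eq:restart}, Proposition \ref{prop:rate}, and \eqref{eq:rem} with $v=0$. This gives
\[
\|B_t\Psi_{2t}\|^2\le(\beta+\gamma(t))^2+C\br t^{-\al}b(t)^2+C\big(b(t)+Jb(t)\big)Jb(t).
\]
By \eqref{eq:shift}, $\|B_{3t}\Psi\|\le\|B_t\Psi_{2t}\|+\gamma(t)$. So, for every $\epsilon>0$,
\[
b(3t)\le\beta+2\gamma(t)+\big(C\br t^{-\al/2}+\epsilon\big)b(t)+C_\epsilon Jb(t).
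\]
Now apply Lemma \ref{lem:boot} with the envelope $\beta+\gamma$.
\end{proof}

\subsection{Minimal velocity estimate}\label{sec:mve}

We first define $\varrho^{(t)}$. By Lemma \ref{lem:restart} 3), there are correlation functionals $\cF^1=\Tr,\cF^2,\dots$ whose restrictions form a basis of the dual of $\BK$. Let $T_0\ge0$ bound all the times in them, and let $Q_i\in\BK$ be the dual basis. The map
\[
\Lambda\rho=\sum_i\cF^i(\rho)\,Q_i
\]
is the identity on $\BK$, preserves the trace, and obeys $\|\Lambda\rho\|_1\le C\|\rho\|_*$. Let $\varrho^{(t)}$ be the Hermitian part of $\Lambda(|\Psi_t\rangle\langle\Psi_t|)$. Then $\Tr\varrho^{(t)}=1$, and $\|\varrho^{(t)}-\varrho^+_t\|_1\le C\br t^{-\al}$ by Proposition \ref{prop:rate}.

Fix $r>0$ and a measurable function $\theta$ on $S_r$ with $|\theta|\le1$. No constant below depends on $r$ or $\theta$. Take $\mathfrak k=L^2(S_r)$ and
\[
g(s)=1_{s\le r}\,\phi_{r-s}\big|_{S_r},\qquad\gamma(t)=C\br t^{-q}\min\{1,\br r/\br t\}^\kappa .
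\]
Since $\kappa\le q$, the function $\gamma$ is an envelope. By Proposition \ref{prop:one} 2), it bounds the tails of $g$. Formulas \eqref{eq:duhamel} and \eqref{eq:cloud} become
\begin{equation}\label{eq:onsphere}
\e^{\i tH}\ba\Psi_t\big|_{S_r}=\e^{-\i t\om}\ba\Psi_0\big|_{S_r}-\i B_{t-r}\Psi_0,\qquad
B\psi=\i\,\e^{\i rH}\ba\,\e^{-\i rH}\psi\big|_{S_r}\quad(\psi\in\KK).
\end{equation}
So $\beta\le C\br r^{-q}$, by \eqref{eq:cloudbound}. Introduce a second envelope,
\[
\zeta(t)=\br t^{-1-\al}+\br r^{-q}\gamma(t).
\]
Lemma \ref{lem:amp} and the first claim of Lemma \ref{lem:boot} give, for $t\ge0$,
\begin{equation}\label{eq:zeta}
\gamma(t)\big(\beta+\gamma(t)+b(t)+Jb(t)\big)\le C\zeta(t).
\end{equation}
For $t\ge0$ define
\[
\cL^t(\rho)=\int_{S_r}\theta\;n[\Lambda\rho_{t+r}],\qquad\cN^t=\cG^t-\cL^t,\qquad h(t)=\sup_{\rho\in\cR}|\cN^t(\rho)| ,
\]
and put $h(t)=0$ for $t<0$. By \eqref{eq:cloudbound}, $\cL^t$ is a linear combination of correlation functionals with times in $[t+r,t+r+T_0]$, and its coefficients have total size at most $C\br r^{-1-\al}$.

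\begin{lemma}\label{lem:density}
$h(t)\le C\zeta(t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Clearly $h\le C\le C\zeta(0)$. We collect three estimates.

\emph{Bound states.} For $\varrho\in\BK$, \eqref{eq:onsphere} gives $\cL^t(\varrho)=\Tr(\theta B\varrho_tB^*)$. By \eqref{eq:shift} and \eqref{eq:zeta},
\begin{equation}\label{eq:N1}
|\cN^t(\varrho)|\le C\zeta(t)\|\varrho\|_1 .
\end{equation}

\emph{Early insertions.} Let $\rho\in\cR$, $0\le u\le t$ and $\bu\in[0,u]^n$, with $n\ge0$. Then $\cL^t_\bu(\rho)=\cL^{t-u}(\cS^u_\bu\rho)$. Also, $B_t[\bu_I]$ differs from $\e^{\i uH}B_{t-u}\e^{-\i uH}1[\bu_I]$ by an operator of norm at most $\gamma(t-u)$. By \eqref{eq:zeta},
\begin{equation}\label{eq:N2}
|\cN^t_\bu(\rho)-\cN^{t-u}(\cS^u_\bu\rho)|\le C2^n\zeta(t-u).
\end{equation}
Taking $u=u_1$ gives $|\cN^t_\bu(\rho)|\le2^n(h+C\zeta)(t-u_1)$. So, for $\cF=\cN^t$, the part of the sum in \eqref{eq:restart} with $u_1\le t$ is at most $CJh(t)+C\zeta(t)$.

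\emph{Late insertions.} For $u>t$ we have $b(t-u)\le\gamma(t-u)$. By \eqref{eq:rem} with $v=t$, the contribution of $\cG^t$ to the part with $u_1>t$ is at most $C(b(t)+Jb(t))\gamma(t)\le C\zeta(t)$. Since $\cL^t_\bu=0$ for $u_1>t+r+T_0$, the contribution of $\cL^t$ is at most $C\br r^{-1-\al}(r+T_0)w(t)\le C\zeta(t)$.

Now let $\rho\in\cR$ and $\xi=\rho_t-\rho^+_t$. By \eqref{eq:N2} with $n=0$, and then \eqref{eq:N1},
\[
\cN^{3t}(\rho)=\cN^t(\rho_{2t})+O(\zeta(t))=\cN^t(\xi_t)+O(\zeta(t)).
\]
Apply \eqref{eq:restart} to $\xi$. Its first term is at most $[\xi]h(t)$, and we have just estimated the others. By Proposition \ref{prop:rate},
\[
h(3t)\le C\br t^{-\al}h(t)+C\zeta(t)+CJh(t).
\]
Lemma \ref{lem:boot} gives the claim.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}}

Put $\tau=t-r$. The function $\ba\Psi_0$ is a finite sum of terms $f\otimes\Psi$ with $f\in\gal$, so $\|\e^{-\i t\om}\ba\Psi_0\|_{S_r}\le C\gamma(\tau)$.

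If $\tau<0$, then \eqref{eq:onsphere} gives $\int_{S_r}n_t\le C\gamma(\tau)^2\le C\br\tau^{-1-\al}$. The same bound holds for $\int_{S_r}|n[\varrho^{(t)}]|$, by \eqref{eq:cloudbound} and $r\ge|\tau|$.

If $\tau\ge0$, then \eqref{eq:onsphere}, \eqref{eq:zeta} and Lemma \ref{lem:density} give
\[
\int_{S_r}\theta\,n_t=\cG^\tau\big(|\Psi_0\rangle\langle\Psi_0|\big)+O(\zeta(\tau))
=\int_{S_r}\theta\;n\big[\Lambda(|\Psi_t\rangle\langle\Psi_t|)\big]+O(\zeta(\tau)).
\]
Take real parts, and then the supremum over real $\theta$. This bounds the left side of \eqref{eq:main} by $C\zeta(\tau)$. Since $\zeta(\tau)\le C\br\tau^{-1-\al}\max\{1,\br\tau/\br r\}^{q-\kappa}$ and $q-\kappa=\sigma$, we obtain \eqref{eq:main}.

If $\al<d$, then $\sigma<1$. The right side of \eqref{eq:main} then has integral at most $C\br t^{-\al}$ over $r\le t/2$. Its integral over $r\ge t/2$, $|r-t|\ge R$ is at most $C\br R^{-\al}$. By \eqref{eq:cloudbound}, replacing $\varrho^{(t)}$ by $\varrho^+_t$ costs at most $C\br t^{-\al}$. This proves \eqref{eq:integrated}.\qed

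\subsection{Soft boson bound}

We prove Theorem \ref{thm:soft}. By \eqref{eq:duhamel}, there is $\delta_0$ such that $\chi_\delta\ba\Psi_t=0$ for all $\delta>\delta_0$ and all $t$. For $\delta\le\delta_0$, use Lemma \ref{lem:amp} with
\[
g(s)=1_{s\le r}\,\chi_\delta\phi_{r-s}\big|_{S_r},\qquad\gamma(t)=C\delta^q\br{\min\{\delta,1\}\,t}^{-1-\al}.
\]
The identities \eqref{eq:onsphere} now hold with $\chi_\delta\ba$ in place of $\ba$. Proposition \ref{prop:one} 2) bounds the tails of $g$ and the term with $\ba\Psi_0$, while \eqref{eq:cloudbound} bounds $\beta$. The result is
\begin{equation}\label{eq:phase}
\|\chi_\delta\ba\Psi_t\|_{S_r}\le C\delta^q\Big(\br{\delta r}^{-1-\al}+\br{\delta(t-r)}^{-1-\al}\Big)
\end{equation}
for all $t\ge0$ and $r,\delta>0$. In words, a boson of frequency $\delta$ lies within about $1/\delta$ of the atom or of the light cone. Squaring and integrating over $r$ gives $\|\chi_\delta\ba\Psi_t\|^2\le C\delta^{2q-1}=C\delta^\al$. Hence
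\[
\br{\Psi_t,\d\Gamma(1_{|k|\le\delta})\Psi_t}^{1/2}\le\sum_{j\ge0}\|\chi_{2^{-j}\delta}\,\ba\Psi_t\|\le C\delta^{\al/2},
\]
which is the claim.\qed

\subsection{Exact asymptotics}

We prove Theorem \ref{thm:asym}. Let $D_T=T^{-1}\int_0^TD(s)\,\d s$. By the mean ergodic theorem, $D_TP\to\bar D$ as $T\to\infty$. By Proposition \ref{prop:rate},
\[
\big|\br{D(s')\Psi_0,D(s)\Psi_0}-\Tr\big(D(s)\varrho^+D(s')\big)\big|\le C\br{\min\{s,s'\}}^{-\al},\qquad s,s'\ge0 .
\]
So $\br{D_{T'}\Psi_0,D_T\Psi_0}\to\mu^2$ as $T,T'\to\infty$. It follows that $D_T\Psi_0$ converges to a vector $\Psi_+$ of norm $\mu$.

Define the rescaling $(R_tf)(x)=t^{(d+\al)/2}f(tx)$. It satisfies
\[
\widehat{R_tf}(k)=t^{(\al-d)/2}\hat f(k/t),\qquad\|\chi_\delta R_tf\|_{S_y}=t^q\|\chi_{\delta/t}f\|_{S_{yt}} .
\]
We claim that, for $s=0,1$ and $\psi\in\KK$, in $L^2(S_y)$,
\begin{equation}\label{eq:three}
R_t\phi^0_{st}\to U_s,\qquad R_t\ba\psi\to-U_0\otimes\bar D\psi,\qquad R_t\e^{\i tH}\ba\Psi_t\to-(U_0-U_1)\otimes\Psi_+ .
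\end{equation}

We first check that the Fourier transforms converge pointwise, and boundedly on annuli. We have $t^{(\al-d)/2}\hat\phi^z(k/t)\to1_{z=0}\,\hat U_0(k)$, with the bound $C|k|^{(\al-d)/2}$ uniformly in $z\in Z$. This handles the first limit, and by \eqref{eq:cloud} also the second. By \eqref{eq:duhamel}, the Fourier transform in the third is
\[
-\i\,t^{(\al+2-d)/2}\hat\phi(k/t)\int_0^1\e^{-\i(1-s)|k|}D(ts)\Psi_0\,\d s+O\big(t^{-1}|k|^{(\al+2-d)/2}\big).
\]
Since $\int_0^sD(ts')\Psi_0\,\d s'\to s\Psi_+$, integration by parts shows that this tends to $-(\hat U_0-\hat U_1)(k)\Psi_+$. For $t\ge1$ it is bounded by $C|k|^{(\al+2-d)/2}$, so dominated convergence already proves \eqref{eq:softprofile}.

It follows that \eqref{eq:three} holds uniformly in $x$ after $\chi_\delta$ is applied. By Proposition \ref{prop:one} 3), \eqref{eq:cloudbound} and \eqref{eq:phase}, these pieces have norm at most $C_y\delta^q\br\delta^{-2q}$ on $S_y$. Here $C_y$ is independent of $t$ and locally bounded for $y\notin\{0,1\}$; in the first limit only $y=s$ has to be excluded. The bound is summable over $\delta\in2^{\mathbb Z}$. This shows that $U_s$ is a function off $|x|=s$, and it proves \eqref{eq:three}.

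Taking squared norms gives the first limit in \eqref{eq:profile}. It also gives $t^{d+\al}n[\varrho](tx)\to|U_0|^2\Tr\varrho\bar D^2$, uniformly for bounded $\varrho\in\BK$. As $\bar D$ commutes with $H$, we have $\Tr\varrho^+_t\bar D^2=\mu^2$ and $\Tr\varrho^{(t)}\bar D^2\to\mu^2$. This completes the proof.\qed

\medskip
In the example, $\hat U_0=|k|^{q-2}$. With $y=|x|$ and $c=(2\pi)^{-1/2}\int_0^\infty v^{q-1}\e^{-v}\d v$, radial integration gives
\[
U_s(x)=\frac c{\i y}\Big(\big(\i(s-y)\big)^{-q}-\big(\i(s+y)\big)^{-q}\Big).
\]
For $y<1$ this reads $U_0=2c\,y^{-q-1}\sin(\pi q/2)$ and $U_1=-\i c\,\e^{-\i\pi q/2}\Delta(y)/y$. Inserting these in \eqref{eq:profile} yields \eqref{eq:example}, with $c_\al=4\pi c^2$.

\appendix
\section{One-particle estimates}

We deduce Proposition \ref{prop:one} by scaling from an estimate at unit frequency.

\begin{lemma}\label{lem:unit}
Let $\hat G\in C^j(\R^d)$ be supported in $\frac12\le|k|\le2$. For $u\ge0$ and $r>0$,
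\[
\|G_u\|_{S_r}\le C_j\min\{1,r\}^{(d-1)/2}\br{r-u}^{-j}\|\hat G\|_{C^j}.
\]
\end{lemma}

\begin{proof}
For $j=0$, use $\|G_u\|_\infty\le C\|\hat G\|_\infty$ when $r\le1$, and the trace inequality $\|G_u\|^2_{S_r}\le2\|G\|\,\|\nabla G\|$ when $r\ge1$.

For the induction step, choose Hermitian matrices $\Sigma_1,\dots,\Sigma_d$ with $\Sigma_a\Sigma_b+\Sigma_b\Sigma_a=2\delta_{ab}$, and allow $G$ to take values in the space on which they act. Split $G=G^++G^-$, where $\hat G^\pm=\frac12(1\pm\Sigma\cdot k/|k|)\hat G$. Since $x$ acts as $\i\nabla_k$,
\[
(\Sigma\cdot x\mp u)\,G^\pm_u=(\Sigma\cdot x\,G^\pm)_u .
\]
The Hermitian matrix $\Sigma\cdot x$ has square $|x|^2$. Hence $\big||x|-u\big|\,|G_u^\pm(x)|\le|(\Sigma\cdot x\,G^\pm)_u(x)|$. The Fourier transform of $\Sigma\cdot x\,G^\pm$ is supported in the same annulus and has $C^{j-1}$ norm at most $C\|\hat G\|_{C^j}$. So the claim for $j$ follows from the claim for $j-1$.
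\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
For $f\in\gal$, the piece $\chi_\delta f$ vanishes for $\delta$ above some $\delta_0$. Its Fourier transform is $\delta^{(\al+2-d)/2}\hat G(k/\delta)$, where $\hat G$ is as in Lemma \ref{lem:unit} and is bounded in $C^\ell$ uniformly in $\delta$. We will sum over $\delta$ using
\begin{equation}\label{eq:dyadic}
\sum_{\delta\in2^{\mathbb Z},\ \delta\le\delta_0}\delta^a\br{\delta y}^{-j}\le C\br y^{-a},\qquad0<a<j .
\end{equation}

1) Integrating by parts $\ell$ times in $|k|$ gives $|\br{f',\chi_\delta f_{\pm u}}|\le C\delta^{2+\al}\br{\delta u}^{-\ell}$. Apply \eqref{eq:dyadic}, noting that $2+\al<\ell$.

2) By scaling and Lemma \ref{lem:unit},
\[
\|\chi_\delta f_u\|_{S_r}=\delta^{q+1}\|G_{\delta u}\|_{S_{\delta r}}\le C\delta^{q+1}\min\{1,(\delta r)^\kappa\}\br{\delta(r-u)}^{-\ell}.
\]
Apply \eqref{eq:dyadic} once with $a=q+1$ and once with $a=q+1+\kappa\le2+\al$.

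3) Take $f=\phi$ and $z'=z/\delta$. Passing from $\chi_\delta\phi$ to $\chi_\delta\phi^z$ replaces $\hat G$ by $\delta^{-1}\hat G/(|k|-z')$. The quotient $\hat G/(|k|-z')$ is bounded in $C^{\ell-1}$, uniformly in $z\in Z$ and $\delta$. This is clear if $z'\notin[\frac14,4]$. Otherwise $\hat G$ vanishes on $|k|=z'$, and with $\hat k=k/|k|$ we have
\[
\frac{\hat G(k)}{|k|-z'}=\int_0^1\hat k\cdot(\nabla\hat G)\big(sk+(1-s)z'\hat k\big)\,\d s .
\]
So $\|\chi_\delta\phi^z_u\|_{S_r}\le C\delta^q\br{\delta(r-u)}^{1-\ell}$. Both claims follow, since $\ell-1>1+\al>q$.

4) The pointwise bound follows from the boundedness of the same quotient. The functions $\phi^z$ are thus bounded in $\hh$. They have a common bounded Fourier support, and by item 3) their $L^2$ tails in $x$ are uniformly small. The Kolmogorov--Riesz criterion gives relative compactness.
\end{proof}

\end{document}
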